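\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{remark}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Hs}{\mathcal{H}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Normalized averages and \(c_0\) in the Banach space \(C(K)\)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the criterion of Gasparis, Odell and Wahl
for a normalized basic sequence in \(C(K)\), \(K\) compact metric, to
have a block basis of transfinite normalized averages equivalent to
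the unit vector basis of \(c_0\). The averages are made to act on
compact sets by means of ultrafilter limits, and the iterates of this
action are shown to stabilize. The two applications of the criterion,
to \(C(\omega^{\omega^\xi})\) and to pointwise absolutely summable
sequences, are obtained as well, the first with its ordinal bound.
\end{abstract}
\maketitle

\section{Introduction}
We consider the problem of locating \(c_0\) in the closed span of a
normalized basic sequence \((f_n)\) in \(C(K)\), where \(K\) is a
compact metric space. This span contains \(c_0\) when \(K\) is
countable, by a theorem of Pe\l czy\'nski and Semadeni \cite{ps}. For
arbitrary \(K\) it contains \(c_0\) when \(\sum_n |f_n(t)|<\infty\) at
every point \(t\), by a theorem of Elton \cite{e} (see also \cite{f},
\cite{hor}). Neither statement says which blocks of \((f_n)\) will
serve.

Gasparis, Odell and Wahl \cite{gow} showed that the blocks can be taken
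from a hierarchy prescribed in advance, that of the {\em normalized
\(\xi\)-averages}, \(\xi<\omega_1\), which is modelled on the repeated
averages of \cite{amt}. Their main theorem \cite[Theorem 6.1]{gow}
assumes that, along a subsequence, the inequality
\(|f_n(t)|\geq\epsilon_n\) holds only finitely often at each point,
for a fixed summable sequence \((\epsilon_n)\). It concludes that for
some \(\xi\) there is a block basis of \(\xi\)-averages equivalent to
the unit vector basis of \(c_0\). They deduce that for a normalized
weakly null sequence in \(C(\omega^{\omega^\xi})\) some order at most
\(\xi\) works \cite[Corollary 6.8]{gow}, and that the criterion extends
to pointwise absolutely summable sequences \cite[Corollary 6.3]{gow}.
For countable \(K\), Argyros and Kanellopoulos \cite{ak} proved a result
with the same ordinal bound for their \(c_0\)-hierarchies, and
Lopez-Abad and Todorcevic \cite{lt} gave a proof of the
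Pe\l czy\'nski--Semadeni theorem based on barriers.

The proof in \cite{gow} decomposes an \((\alpha+\beta)\)-average
approximately into \(\alpha\)-averages and then controls its
restrictions to Schreier sets. It relies on the combinatorics of the
Schreier families, the infinite Ramsey theorem, Elton's near
unconditionality theorem and the Kunen--Martin boundedness principle.
The proof given here uses none of these, and no result of \cite{gow}.
Its tools are ultrafilter limits, the compactness of the Hausdorff
metric and Baire's theorem.

In Section \ref{S3} we associate to the \(\alpha\)-averages a map
\(T_\alpha\) on the compact subsets of \(K\times\K\), \(\K\) being the
scalar field. It adds an average to the second coordinate and passes to
the limit. A set which is fixed by \(T_\alpha\) and contains
\(K\times\{0\}\) gives the required block basis at once. In Section
\ref{S4} we study the closed subsets of \(K\) over which the iterates of
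\(T_\alpha\) stabilize after finitely many steps. The whole argument
lies in two facts. Such sets can be glued together, the numbers of steps
being essentially added (Lemma \ref{glue}), and raising \(\alpha\)
brings any finite number of steps down to one (Lemma \ref{raise}).

Section \ref{S5} contains the three results of \cite{gow} quoted above,
as Theorem \ref{main} and Corollaries \ref{count} and \ref{sum}. In each
of them all sufficiently large orders turn out to work, and in
\(C(\omega^{\omega^\xi})\) the order \(\xi\) itself does. We do not
discuss the smallest order that works for a given sequence, for which
see \cite[Section 6]{gow}.

Several of the ideas have precedents. The maps \(T_\alpha\) are a set
valued form of the types of Krivine and Maurey \cite{km}, which Pomper
\cite{p} represented on \(C(K)\) by semicontinuous functions. Their
iteration is akin to the transfinite oscillations of \cite{kl},
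\cite{r}, and our derivative is a variant of the one defining the
convergence rank in \cite{kl}. The selection in Lemma \ref{select} is
that of the Galvin--Glazer proof of Hindman's theorem (see \cite{hs}).
Ultrafilters on well-founded trees have recently been applied to other
questions on basic sequences in \cite{gh} and \cite{z}.

\section{Preliminaries} \label{S2}
The scalar field \(\K\) is \(\mathbb{R}\) or \(\mathbb{C}\). For
\(x\in C(K)\) and closed \(L\subset K\) we put
\(\|x\|_L=\sup_{t\in L}|x(t)|\), with \(\|x\|_\emptyset=0\).

Let \((f_n)\) be a normalized sequence and let \(M\subset\N\) be an
infinite set such that \((f_n)_{n\in M}\) is basic. By a {\em block} we
mean a non-zero finite linear combination of \((f_n)_{n\in M}\) with
non-negative coefficients. For blocks \(u,v\) we write
\(m(u)=\min\supp u\), and \(u<v\) if \(\max\supp u<m(v)\). For each
countable limit ordinal \(\alpha\) fix an arbitrary sequence
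\((\alpha_m)\) of ordinals increasing strictly to \(\alpha\).

\begin{Def}[\cite{gow}]
The {\em \(\alpha\)-averages} of \((f_n)\) supported by \(M\) are defined
recursively as follows.
\begin{enumerate}
\item The \(0\)-averages are the vectors \(f_m\), \(m\in M\).
\item The \((\alpha+1)\)-averages are the vectors \(s/\|s\|\), where
\(s=u_1+\dots+u_m\), \(u_1<\dots<u_m\) are \(\alpha\)-averages and
\(m=m(u_1)\).
\item If \(\alpha\) is a limit ordinal, the \(\alpha\)-averages are the
vectors
\[ [m,v]=\frac{m^{-1}f_m+v}{\|m^{-1}f_m+v\|}, \]
where \(1<m\in M\) and \(v\) is an \(\alpha_m\)-average with
\(m<m(v)\). If \(1\in M\), then \(f_1\) is also counted as an
\(\alpha\)-average.
\end{enumerate}
\end{Def}
By induction on \(\alpha\), for each infinite \(N\subset M\) there is
exactly one \(\alpha\)-average whose support is an initial segment of
\(N\). This is the vector called \(\alpha_1^N\) in \cite{gow}. Thus a
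block basis \((u_i)\) of \(\alpha\)-averages is the sequence
\((\alpha_i^N)\) of that paper, for \(N=\bigcup_i\supp u_i\). Note that
\begin{equation} \label{near}
\|[m,v]-v\|\leq 2/m \quad\text{whenever } \|v\|=1.
\end{equation}

We shall use the fact that an iterated ultrafilter limit is again an
ultrafilter limit. Precisely, let \(\W\) be an ultrafilter on \(I\) and
let \(\W_i\), \(i\in I\), be ultrafilters on \(J\). The sets
\(A\subset J\) with \(\{i: A\in\W_i\}\in\W\) form an ultrafilter
\(\W'\). If \(\varphi\) maps \(J\) into a metric space and has a limit
along each \(\W_i\), then
\[ \lim_{j\to\W'}\varphi(j)=\lim_{i\to\W}\lim_{j\to\W_i}\varphi(j), \]
each side existing when the other does. {\em Almost every} means for a
set belonging to the ultrafilter in question.

{\bf Notation}. Give \(K\times\K\) the maximum metric, and let \(\Hs\) be
the space of its compact subsets with the Hausdorff metric \(d\), the
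empty set being an isolated point. We say that \(E\in\Hs\) {\em lies
over} a closed set \(L\subset K\) if \(E\subset L\times\K\), and we put
\(E|_L=E\cap(L\times\K)\). For \(x\in C(K)\) and \(r>0\) let
\[ E+x=\{(t,z+x(t)): (t,z)\in E\},\qquad rE=\{(t,rz): (t,z)\in E\}. \]

The maps \(E\mapsto E+x\), \(E\mapsto rE\) and \((E,F)\mapsto E\cup F\)
are continuous. Limits in \(\Hs\) preserve inclusions and the property
of lying over \(L\), and
\begin{equation} \label{lip}
d(E+x,E+y)\leq\|x-y\|_L \quad\text{if \(E\) lies over \(L\)}.
\end{equation}
The members of \(\Hs\) contained in a fixed compact set form a compact
subspace of \(\Hs\) \cite[Section 4.F]{k}.

Finally, a monotone family \((F_\alpha)_{\alpha<\omega_1}\) of closed
subsets of a separable metric space is eventually constant. Indeed, for
each member \(V\) of a countable base the truth value of
\(V\cap F_\alpha=\emptyset\) changes at most once.

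\section{Limits of normalized averages} \label{S3}
{\bf Throughout this section and the next}, \((f_n)\) is a normalized
sequence in \(C(K)\), and \(M\subset\N\) is an infinite set such that
\begin{equation} \label{standing}
(f_n)_{n\in M} \text{ is basic and } \sum_{n\in M}|f_n(t)|<\infty
\text{ for all } t\in K.
\end{equation}
We let \(b\) be a bound for the norms of the coefficient functionals of
\((f_n)_{n\in M}\), and we fix a free ultrafilter \(\U\) on \(M\).

We define ultrafilters \(\U_\alpha\) and \(\V_\alpha\) on the set of
blocks by copying the definition of the averages. For bounded real
functions \(\varphi\) on that set we require
\begin{align*}
\lim_{u\to\U_0}\varphi(u)&=\lim_{m\to\U}\varphi(f_m),\\
\lim_{s\to\V_\alpha}\varphi(s)&=\lim_{u_1\to\U_\alpha}\cdots
\lim_{u_m\to\U_\alpha}\varphi(u_1+\dots+u_m), \quad\text{where } m=m(u_1),\\
\lim_{u\to\U_{\alpha+1}}\varphi(u)&=\lim_{s\to\V_\alpha}\varphi(s/\|s\|),\\
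\lim_{u\to\U_\alpha}\varphi(u)&=\lim_{m\to\U}\lim_{v\to\U_{\alpha_m}}
\varphi([m,v]), \quad\text{for limit } \alpha.
\end{align*}
In the second line the number of inner limits depends on the outermost
variable. The formulas remain valid for maps into metric spaces, in the
sense explained in Section \ref{S2}.

Induction on \(\alpha\) shows that, for each \(k\in\N\),
\(\U_\alpha\)-almost every \(u\) is an \(\alpha\)-average with
\(m(u)>k\). An average satisfies
\(|u(t)|\leq b\sum_{n\in M,\,n\geq m(u)}|f_n(t)|\), and so
\begin{equation} \label{point}
\lim_{u\to\U_\alpha}u(t)=0 \quad\text{for all } t\in K.
\end{equation}
Evaluating at a point where \(x\) attains its norm, we obtain
\(\lim_{u\to\U_\alpha}\|x+u\|\geq\|x\|\) for all \(x\in C(K)\). Repeated
use of this inequality gives
\(\lim_{s\to\V_\alpha}\|s\|\in[1,\infty]\). We set
\[ \lambda_\alpha=\lim_{s\to\V_\alpha}1/\|s\|\in[0,1]. \]

\begin{Def}
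For \(\alpha<\omega_1\) and \(E\in\Hs\), let
\(T_\alpha E=\lim_{u\to\U_\alpha}(E+u)\).
\end{Def}
The limit exists because the sets \(E+u\), \(\|u\|=1\), are contained in
one compact set. We write \(T_\alpha^n\) for the \(n\)-th iterate of
\(T_\alpha\), with \(T_\alpha^0\) the identity.

\begin{Lem} \label{basic}
Let \(\alpha<\omega_1\), \(E,F\in\Hs\) and \(x\in C(K)\).
\begin{enumerate}
\item \(T_\alpha(E\cup F)=T_\alpha E\cup T_\alpha F\),
\(T_\alpha(E+x)=T_\alpha E+x\) and \(E\subset T_\alpha E\). If \(E\) lies
over a closed set \(L\), so does \(T_\alpha E\).
\item \(\lim_{s\to\V_\alpha}(E+s)=
\lim_{u\to\U_\alpha}\bigl(T_\alpha^{m(u)-1}E+u\bigr)\), if either side
exists.
\item If \(\alpha\) is a limit ordinal, then
\(T_\alpha E=\lim_{m\to\U}T_{\alpha_m}E\).
\end{enumerate}
\end{Lem}
\begin{proof}
If \((t,z)\in E\), then \((t,z+u(t))\in E+u\), and these points tend to
\((t,z)\) by \eqref{point}. Hence \(E\subset T_\alpha E\). The rest of
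(1) follows from the continuity properties listed in Section \ref{S2}.
To obtain (2), evaluate the \(m(u_1)-1\) inner limits in the definition
of \(\V_\alpha\) one at a time, using
\(T_\alpha(E+x)=T_\alpha E+x\). Assertion (3) follows from \eqref{near}
and \eqref{lip}.
\end{proof}

\begin{Lem} \label{select}
Suppose that \(G\in\Hs\) contains \(K\times\{0\}\) and that
\(T_\alpha G=G\). Then \(M\) supports a block basis of
\(\alpha\)-averages equivalent to the unit vector basis of \(c_0\).
\end{Lem}
\begin{proof}
Put \(\psi(x)=\max\{|z|: (t,z)\in G+x\}\). Then \(\|x\|\leq\psi(x)\).
Since \(T_\alpha(G+x)=G+x\), we also have
\(\lim_{u\to\U_\alpha}\psi(x+u)=\psi(x)\) for every \(x\in C(K)\).

Fix \(C>\psi(0)\). We choose \(\alpha\)-averages \(u_1<u_2<\dots\) so that
\(\psi(\sum_{i\in I}u_i)<C\) for all finite \(I\subset\N\). Once
\(u_1,\dots,u_{n-1}\) have been chosen, there are finitely many
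conditions on \(u_n\), and each holds \(\U_\alpha\)-almost everywhere.
The choice is therefore possible.

Thus \(\|\sum_{i\in I}u_i\|<C\) for all finite \(I\). Grouping terms by
the signs of their real and imaginary parts gives
\(\sum_i|u_i(t)|\leq4C\) for every \(t\in K\). Consequently
\(\|\sum_i a_iu_i\|\leq4C\max_i|a_i|\) for all finitely supported
\((a_i)\). A lower estimate by a multiple of \(\max_i|a_i|\) holds for
every normalized basic sequence.
\end{proof}

\section{Closed sets of finite index} \label{S4}
We now look for conditions under which the increasing sequence
\(T_\alpha^n(K\times\{0\})\) stops, and so provides a set \(G\) for Lemma
\ref{select}.

\begin{Def}
Let \(L\subset K\) be closed and let \(\alpha,\gamma<\omega_1\).
\begin{enumerate}
\item The {\em index} \(i_\alpha(L)\) is the least integer \(n\geq0\)
such that \(T_\alpha^{n+1}E=T_\alpha^nE\) for every \(E\in\Hs\) lying
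over \(L\). If there is none, \(i_\alpha(L)=\infty\).
\item \(L\) is {\em \(\gamma\)-null} if
\(\lim_{u\to\U_\gamma}\|u\|_L=0\).
\item \(\partial_\gamma L\) is the set of those \(t\in L\) which have no
\(\gamma\)-null closed neighborhood in \(L\). The iterates
\(\partial_\gamma^\eta L\) are defined by taking intersections at limit
ordinals.
\end{enumerate}
\end{Def}
The set \(\partial_\gamma L\) is closed and increases with \(L\). If it
is empty, then \(L\) is a finite union of \(\gamma\)-null sets, hence
\(\gamma\)-null, and \(i_\gamma(L)=0\) by \eqref{lip}. The purpose of
this section is to prove the following extension of that observation.

\begin{Prop} \label{rank}
Let \(\gamma,\xi<\omega_1\) and \(k\geq1\). If \(L\subset K\) is closed
and \(\partial_\gamma^{\omega^\xi k}L=\emptyset\), then
\(i_{\gamma+\xi}(L)\leq2k-1\).
\end{Prop}
The first of the two lemmas below will raise \(k\), and the second will
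raise \(\xi\).

\begin{Lem} \label{glue}
Let \(Z\subset L\) be closed subsets of \(K\). Suppose that
\(i_\alpha(Z)\leq p\), and that \(i_\alpha(H)\leq q\) for every compact
\(H\subset L\setminus Z\). Then \(i_\alpha(L)\leq p+q+1\).
\end{Lem}
\begin{proof}
Write \(T=T_\alpha\). Let \(E\) lie over \(L\) and put \(F=T^qE\). We
first show that every \((t,z)\in TF\) with \(t\notin Z\) belongs to
\(F\). Choose an open set \(V\ni t\) with
\(\overline{V}\cap Z=\emptyset\), and write \(E=E_1\cup E_2\), where
\(E_1=E|_{\overline{V}}\) and \(E_2=E|_{K\setminus V}\). Then
\(TF=T^{q+1}E_1\cup T^{q+1}E_2\), and the second set lies over
\(K\setminus V\). Since \(i_\alpha(L\cap\overline{V})\leq q\), we get
\[ (t,z)\in T^{q+1}E_1=T^qE_1\subset F. \]

Hence \(TF=F\cup D\), where \(D=(TF)|_Z\). As \(T\) preserves unions and
\(D\subset T^jD\), induction gives
\[ T^{j+1}F=F\cup T^jD \quad\text{for all } j\geq0. \]
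But \(T^{p+1}D=T^pD\), because \(D\) lies over \(Z\). Therefore
\(T^{p+2}F=T^{p+1}F\), that is, \(T^{p+q+2}E=T^{p+q+1}E\).
\end{proof}

\begin{Lem} \label{raise}
If \(i_\alpha(L)<\infty\), then \(i_\beta(L)\leq1\) whenever
\(\alpha<\beta<\omega_1\).
\end{Lem}
\begin{proof}
In this proof all maps are restricted to the sets lying over \(L\). Let
\(n=i_\alpha(L)\), and for \(0\leq r\leq1\) define
\[ P_rE=\lim_{u_1\to\U_\alpha}\cdots\lim_{u_n\to\U_\alpha}
\bigl(E+r(u_1+\dots+u_n)\bigr). \]
Then \(P_0\) is the identity and \(P_rE=rT_\alpha^n(r^{-1}E)\) for
\(r>0\), so that \(P_r^2=P_r\) for every \(r\). Also
\(d(P_rE,P_{r'}E)\leq n|r-r'|\), by \eqref{lip}. It suffices to show, by
induction on \(\beta>\alpha\), that \(T_\beta=P_{r(\beta)}\) for some
\(r(\beta)\in[0,1]\).

If \(\beta\) is a limit ordinal, then \(\beta_m>\alpha\) for large
\(m\). By Lemma \ref{basic}(3) and the continuity of \(r\mapsto P_rE\),
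we may take \(r(\beta)=\lim_{m\to\U}r(\beta_m)\).

Suppose that \(\beta=\eta+1\), with \(\eta\geq\alpha\). Put \(r=1\) if
\(\eta=\alpha\), and \(r=r(\eta)\) otherwise. In both cases
\(T_\eta^j=P_r\) for all \(j>n\). Lemma \ref{basic}(2) now gives
\begin{equation} \label{unnorm}
\lim_{s\to\V_\eta}(E+s)=\lim_{u\to\U_\eta}(P_rE+u)=T_\eta P_rE=P_rE.
\end{equation}
It remains to take account of the normalization. Applied to
\(E=L\times\{0\}\), formula \eqref{unnorm} shows that
\(\lim_{s\to\V_\eta}\|s\|_L<\infty\). Writing \(\lambda=\lambda_\eta\),
we infer that \(\bigl\|\,s/\|s\|-\lambda s\,\bigr\|_L\) tends to \(0\)
along \(\V_\eta\). Hence, by \eqref{lip},
\[ T_\beta E=\lim_{s\to\V_\eta}(E+s/\|s\|)
=\lim_{s\to\V_\eta}(E+\lambda s)=P_{\lambda r}E. \]
The last equality is trivial if \(\lambda=0\). If \(\lambda>0\), it
follows from \eqref{unnorm} applied to \(\lambda^{-1}E\), since
\(E+\lambda s=\lambda(\lambda^{-1}E+s)\) and
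\(\lambda P_r(\lambda^{-1}E)=P_{\lambda r}E\).
\end{proof}

\begin{proof}[Proof of Proposition \ref{rank}]
Write \(\partial=\partial_\gamma\). We use induction on \(\xi\) and, for
fixed \(\xi\), on \(k\).

Let \(k=1\). The case \(\xi=0\) was noted above. If \(\xi>0\), then
\(\omega^\xi\) is a limit ordinal, and it is the supremum of the
ordinals \(\omega^\alpha j\) with \(\alpha<\xi\) and \(j\in\N\). By
compactness, \(\partial^{\omega^\alpha j}L=\emptyset\) for some such
\(\alpha\) and \(j\). Thus \(i_{\gamma+\alpha}(L)<\infty\), and Lemma
\ref{raise} gives \(i_{\gamma+\xi}(L)\leq1\).

Next let \(\partial^{\omega^\xi(k+1)}L=\emptyset\) and put
\(Z=\partial^{\omega^\xi k}L\). Then
\(\partial^{\omega^\xi}Z=\emptyset\), so \(i_{\gamma+\xi}(Z)\leq1\). For
compact \(H\subset L\setminus Z\) we have
\(\partial^{\omega^\xi k}H\subset H\cap Z=\emptyset\), so
\(i_{\gamma+\xi}(H)\leq2k-1\). Lemma \ref{glue} gives
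\(i_{\gamma+\xi}(L)\leq2k+1\).
\end{proof}

\begin{Cor} \label{crit}
Let \(\gamma<\omega_1\).
\begin{enumerate}
\item If \(\partial_\gamma^{\omega^{\xi+1}}K=\emptyset\), then for every
countable \(\alpha\geq\gamma+\xi\) the set \(M\) supports a block basis
of \(\alpha\)-averages equivalent to the unit vector basis of \(c_0\).
\item If \(K\) is a countable union of \(\gamma\)-null closed sets, the
hypothesis of {\rm (1)} holds for some \(\xi<\omega_1\).
\end{enumerate}
\end{Cor}
\begin{proof}
(1) By compactness, \(\partial_\gamma^{\omega^\xi k}K=\emptyset\) for
some \(k\). Proposition \ref{rank} and Lemma \ref{raise} show that
\(n=i_\alpha(K)\) is finite. Apply Lemma \ref{select} to
\(G=T_\alpha^n(K\times\{0\})\).

(2) If \(L\) is closed and non-empty, then by Baire's theorem one of the
given \(\gamma\)-null sets contains a non-empty relatively open subset
of \(L\). Hence \(\partial_\gamma L\neq L\). The decreasing family
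\((\partial_\gamma^\eta K)_{\eta<\omega_1}\) is eventually constant, so
it is eventually empty.
\end{proof}

\section{Block bases of averages equivalent to the unit vector basis
of \(c_0\)} \label{S5}
We can now prove the criterion of Gasparis, Odell and Wahl.

\begin{Thm} \label{main}
Let \((f_n)\) be a normalized basic sequence in \(C(K)\), where \(K\) is
compact metric. Assume that \(M\subset\N\) is infinite, that
\((\epsilon_n)\) is a summable sequence of positive numbers, and that
each \(t\in K\) satisfies \(|f_n(t)|\geq\epsilon_n\) for only finitely
many \(n\in M\). Then, for all sufficiently large \(\xi<\omega_1\), the
set \(M\) supports a block basis of \(\xi\)-averages of \((f_n)\)
equivalent to the unit vector basis of \(c_0\).
\end{Thm}
\begin{proof}
Condition \eqref{standing} holds. The closed sets
\[ K_j=\{t\in K: |f_n(t)|\leq\epsilon_n \text{ for all } n\in M
\text{ with } n\geq j\} \]
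cover \(K\), and they are \(0\)-null because \(\epsilon_n\to0\). Apply
Corollary \ref{crit}.
\end{proof}

\begin{remark}
The proof in \cite{gow} also estimates the order. Let \(\mathcal{G}\) be
the hereditary family of finite sets \(F\subset M\) for which some \(t\)
satisfies \(|f_n(t)|\geq\epsilon_n\) for all \(n\in F\), and let
\(\mathcal{G}^{(\eta)}\) be its Cantor--Bendixson derivatives in the
pointwise topology. These are again hereditary. That proof gives some
\(\xi\leq\beta+1\) when \(\mathcal{G}^{(\omega^{\beta+1})}=\emptyset\).
The present one gives \(\xi=\beta\).

Indeed, put \(\Lambda_t=\{n\in M: |f_n(t)|>\epsilon_n\}\). By Corollary
\ref{crit}(1) it is enough to check that \(t\in\partial_0^\eta K\)
implies \(\Lambda_t\in\mathcal{G}^{(\eta)}\). Only the successor step of
the induction needs comment. If \(t\in\partial_0^{\eta+1}K\), no
neighborhood of \(t\) in \(\partial_0^\eta K\) is contained in any
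\(K_j\). So for arbitrarily large \(n\) there is
\(t'\in\partial_0^\eta K\) with
\(\Lambda_t\cup\{n\}\subset\Lambda_{t'}\in\mathcal{G}^{(\eta)}\). Hence
\(\Lambda_t\in\mathcal{G}^{(\eta+1)}\).
\end{remark}

\begin{Cor} \label{count}
Let \(K\) be a countable compact metric space with
\(K^{(\omega^{\xi+1})}=\emptyset\), for instance
\(K=[1,\omega^{\omega^\xi}]\), and let \((f_n)\) be normalized and weakly
null in \(C(K)\). Then for every countable \(\alpha\geq\xi\) there is a
block basis of \(\alpha\)-averages of \((f_n)\) equivalent to the unit
vector basis of \(c_0\).
\end{Cor}
\begin{proof}
A normalized weakly null sequence has a basic subsequence \cite{bp}.
Since \(K\) is countable and \(f_n\to0\) pointwise, a further diagonal
selection gives a set \(M\) satisfying \eqref{standing}. Singletons are
\(0\)-null, so \(\partial_0L\) contains no isolated point of \(L\). Thus
\(\partial_0^\eta K\subset K^{(\eta)}\) for every \(\eta\), and Corollary
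\ref{crit}(1) applies with \(\gamma=0\).
\end{proof}

Our last result is the form of Elton's theorem found in \cite{gow}. It
requires one more observation, on the size of the coefficients of the
averages.

\begin{Cor} \label{sum}
Let \((f_n)\) be a normalized basic sequence in \(C(K)\), \(K\) compact
metric, with \(\sum_n|f_n(t)|<\infty\) for every \(t\in K\). Then, for
all sufficiently large \(\xi<\omega_1\), there is a block basis of
\(\xi\)-averages of \((f_n)\) equivalent to the unit vector basis of
\(c_0\).
\end{Cor}
\begin{proof}
Take \(M=\N\). Let \(c(u)\) be the largest coefficient of the block
\(u\), and put \(w_\alpha=\lim_{u\to\U_\alpha}c(u)\). Since
\(c(u_1+\dots+u_m)=\max_ic(u_i)\) for successive blocks, we have
\(\lim_{s\to\V_\alpha}c(s)=w_\alpha\), whence
\(w_{\alpha+1}=\lambda_\alpha w_\alpha\). For limit \(\alpha\), the
inequality \(|c(u)-c(v)|\leq b\|u-v\|\) and \eqref{near} give
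\(w_\alpha=\lim_{m\to\U}w_{\alpha_m}\). Thus
\((w_\alpha)_{\alpha<\omega_1}\) is non-increasing, and so it has a
constant value \(w\) from some countable ordinal \(\gamma\) on.

Suppose first that \(w=0\). The closed sets
\(L_j=\{t: \sum_n|f_n(t)|\leq j\}\) cover \(K\), and they are
\(\gamma\)-null because \(\|u\|_{L_j}\leq j\,c(u)\). Corollary
\ref{crit} applies.

Suppose now that \(w>0\). For \(\alpha\geq\gamma\) we then have
\(\lambda_\alpha=1\), so that \(\bigl\|\,s/\|s\|-s\,\bigr\|\to0\) along
\(\V_\alpha\). By \eqref{lip} and Lemma \ref{basic},
\[ T_{\alpha+1}E=\lim_{u\to\U_\alpha}\bigl(T_\alpha^{m(u)-1}E+u\bigr)
\supset\lim_{u\to\U_\alpha}(T_\alpha E+u)=T_\alpha^2E\supset T_\alpha E. \]
For \(G_\alpha=T_\alpha(K\times\{0\})\) this reads
\(G_\alpha\subset T_\alpha G_\alpha\subset G_{\alpha+1}\). Together with
Lemma \ref{basic}(3), it shows that the family
\((G_\alpha)_{\gamma\leq\alpha<\omega_1}\) is increasing, and therefore
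eventually constant. Hence \(T_\xi G_\xi=G_\xi\) for all large \(\xi\),
and Lemma \ref{select} completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ak} S. A. Argyros and V. Kanellopoulos, {\em Determining
\(c_0\) in \(C(\mathcal{K})\) spaces}, Fund. Math. {\bf 187} (2005),
61--93.
\bibitem{amt} S. A. Argyros, S. Mercourakis and A. Tsarpalias,
{\em Convex unconditionality and summability of weakly null sequences},
Israel J. Math. {\bf 107} (1998), 157--193.
\bibitem{bp} C. Bessaga and A. Pe\l czy\'nski, {\em On bases and
unconditional convergence of series in Banach spaces}, Studia Math.
{\bf 17} (1958), 151--164.
\bibitem{e} J. Elton, {\em Extremely weakly unconditionally convergent
series}, Israel J. Math. {\bf 40} (1981), 255--258.
\bibitem{f} V. P. Fonf, {\em One property of Lindenstrauss--Phelps
spaces}, Funct. Anal. Appl. {\bf 13} (1979), 66--67.
\bibitem{gh} C. Gao and J. Huang, {\em Isomorphic embeddings and
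subspaces of noncommutative \(L_p\)-spaces}, arXiv:2611.40414.
\bibitem{gow} I. Gasparis, E. Odell and B. Wahl, {\em Weakly null
sequences in the Banach space \(C(K)\)}, Methods in Banach Space Theory,
London Math. Soc. Lecture Note Ser. {\bf 337}, Cambridge Univ. Press,
2006. Statement numbers refer to arXiv:math/0402202.
\bibitem{hor} R. Haydon, E. Odell and H. Rosenthal, {\em On certain
classes of Baire-1 functions with applications to Banach space theory},
Lecture Notes in Math. {\bf 1470}, Springer, 1991, 1--35.
\bibitem{hs} N. Hindman and D. Strauss, {\em Algebra in the
Stone--\v{C}ech Compactification}, de Gruyter, 1998.
\bibitem{k} A. S. Kechris, {\em Classical Descriptive Set Theory},
Springer, 1995.
\bibitem{kl} A. S. Kechris and A. Louveau, {\em A classification of
Baire class 1 functions}, Trans. Amer. Math. Soc. {\bf 318} (1990),
209--236.
\bibitem{km} J.-L. Krivine and B. Maurey, {\em Espaces de Banach
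stables}, Israel J. Math. {\bf 39} (1981), 273--295.
\bibitem{lt} J. Lopez-Abad and S. Todorcevic, {\em Pre-compact families
of finite sets of integers and weakly null sequences in Banach spaces},
arXiv:math/0510407.
\bibitem{ps} A. Pe\l czy\'nski and Z. Semadeni, {\em Spaces of
continuous functions (III)}, Studia Math. {\bf 18} (1959), 211--222.
\bibitem{p} M. Pomper, {\em Types over \(C(K)\) spaces}, J. Aust. Math.
Soc. {\bf 77} (2004), 17--28.
\bibitem{r} H. Rosenthal, {\em A characterization of Banach spaces
containing \(c_0\)}, J. Amer. Math. Soc. {\bf 7} (1994), 707--748.
\bibitem{z} Y. Zhu, {\em Elton's near unconditionality constant},
arXiv:2612.38235.
\end{thebibliography}
\end{document}
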